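# Barrier-independent scaling of the qubit gap in an atomtronic quantum interference device

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a ring-shaped Bose lattice of $M$ sites, interrupted by a weak link and pierced by half a flux quantum. We describe it by the quantum phase model with harmonic bulk links and an exact Josephson link. The power-law decay of its qubit gap has so far rested on perturbative, semiclassical or field-theoretic arguments and on numerics. We prove that, for every Luttinger parameter $K>1$ and every nonzero link strength, the gap is $M^{-K+o(1)}$, while the next excitation lies at $M^{-1+o(1)}$. The two lowest states are superpositions of opposite flows that carry the full current of the barrier-free ring. A long enough ring therefore hosts an isolated two-level system however high the barrier is.

## I. Introduction

Ultracold atoms guided along optical circuits offer a neutral and highly tunable analogue of superconducting electronics [1]. A ring condensate with a constriction is the basic example. At half a flux quantum, tunneling between two circulation states produces a doublet that can serve as a qubit [2,3]. The quality of this atomtronic quantum interference device (AQUID) is set by the splitting $\Delta E_1$ and by the distance $\Delta E_2$ from the ground state to the next level.

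Aghamalyan *et al.* [3] identified the doublet in a quantum phase model and computed both gaps for Bose-Hubbard rings. For a weak barrier they obtained $\Delta E_1\sim M^{-K}$ from Luttinger-liquid perturbation theory, in agreement with Ref. [4]. For stronger barriers, outside the range of that theory, their numerics gave barrier-dependent exponents and a poorly isolated doublet.

The exponent $K$ also appears in instanton calculations for superconducting loops [5–7]. The renormalization-group picture of Schmid and of Kane and Fisher [8,9], and the continuum boundary sine-Gordon theory [10,11], suggest that it should hold for any barrier. That expectation requires crossing a regime with no small parameter. Whether the picture holds at all couplings has been disputed [12], and recent field-theoretic and numerical work supports it [13–15]. We know of no proof of the gap exponent.

Here we give one, for every $K>1$ and every link strength. We show that *i)* $\Delta E_1=M^{-K+o(1)}$; *ii)* $\Delta E_2=M^{-1+o(1)}$, so that $\Delta E_1/\Delta E_2=M^{1-K+o(1)}$; and *iii)* the superposed currents are asymptotically unreduced by the barrier.

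Section II introduces the model and states the result. Section III treats the gaps and Section IV the currents. Section V concludes. The Appendices prove the phase-locking estimate on which the analysis rests.

## II. The physical system

We use the quantum phase model with harmonic bulk links, which underlies the effective qubit action of Refs. [2,3,6]:

$$H=\frac U2\sum_{j=1}^M n_j^2+\frac J2\sum_{j=1}^{M-1}(\phi_{j+1}-\phi_j)^2-J'\cos(\phi_M-\phi_1+\Omega).\tag{1}$$

Here $n_j=-i\partial_{\phi_j}$, and $H$ acts on functions of the $M-1$ real phase differences. A high barrier corresponds to small $J'$. The Luttinger parameter is $K=\pi\sqrt{J/U}$. We set $\hbar=\sqrt{JU}=1$, so $J=K/\pi$. Throughout, $M$ is large and the constants $c,C>0$ do not depend on it.

### A. Identification of the qubit

Modes that are even under $j\to M+1-j$ do not feel the link. Their lowest frequency is $2\sin(\pi/M)$.

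For the odd modes, put $\theta=\phi_M-\phi_1+\Omega$ and expand the interior phases in $\sin[2\pi k(j-1)/(M-1)]$, with $1\le k<(M-1)/2$. Rescaling and shifting the amplitudes gives

$$h=\frac{p^2}{2m}+\frac{E_L}2(\theta-\Omega)^2-J'\cos\theta+\sum_k\Big[\frac{\nu_k^2p_k^2}{2\gamma_k}+\frac{\gamma_k}2(x_k-\theta)^2\Big],\tag{2}$$

$$m=\frac J2,\qquad E_L=\frac J{M-1},\qquad \nu_k=2\sin\frac{\pi k}{M-1},\qquad\gamma_k=2E_L\cos^2\frac{\pi k}{M-1}.$$

Since $\gamma_k/\nu_k=K/(\pi^2k)+O(1/M)$, for $1/M\le\nu\le1$ we have

$$\sum_{\nu_k\ge\nu}\frac{\gamma_k}{\nu_k}=\frac K{\pi^2}\ln\frac1\nu+O(1),\qquad c\nu\le\sum_{\nu_k\le7\nu}\gamma_k\le C\nu.\tag{3}$$

We call the points $\theta\in2\pi\mathbb Z$ *wells*. At $\Omega=\pi$ we write $\vartheta=\theta-\pi$. The inversion $\Pi$ of all coordinates about $\pi$ then commutes with $h$. The current averaged over the bulk links is $E_L\vartheta$.

**Theorem.** *Let $K>1$, $J'>0$ and $\Omega=\pi$. For every $\epsilon>0$ and all sufficiently large $M$,*

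$$M^{-K-\epsilon}\le\Delta E_1\le M^{-K+\epsilon},\qquad M^{-1-\epsilon}\le\Delta E_2\le2\pi/M.\tag{4}$$

*If $\Psi_0,\Psi_1$ are the two lowest real eigenstates, the states $(\Psi_0\pm\Psi_1)/\sqrt2$ carry opposite mean currents of modulus $(1+o(1))\pi J/M$.*

### B. Weights of phase histories

Let $E_0(\Omega)$ be the ground energy of $h$, and put $\bar h=h-E_0$. Let $F\ge0$ depend on the imaginary-time path $\theta(\tau)$ in an interval of length $t$. Inserting $F$ in the Feynman-Kac formula for $e^{-t\bar h}$ defines an operator $\hat F$. Its norm $\|F\|$ is the *weight* of $F$. Events are identified with their indicators.

Weights are monotone and subadditive, obey the Cauchy-Schwarz inequality, and are submultiplicative over nonoverlapping intervals. They do not increase when the interval is enlarged, and they bound expectations in the ground-state path measure $\mathbb P$. For an event $B$ symmetric under time reversal,

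$$\|B\|=\lim_{n\to\infty}\mathbb P(B\text{ occurs in each of }n\text{ consecutive intervals})^{1/n},\tag{5}$$

because the nonnegative leading eigenvector of $\hat B$ overlaps the ground state.

We write $S_I$ for the average of $\theta$ over an interval $I$, and $(f,\theta)=\int f\theta\,d\tau$. Our first tool is a version of Gaussian domination [16] that leaves a prescribed event untouched.

**Lemma 1.** *On an interval $I$, let $u_0$ be bounded, and let the $u_k$ be continuous, piecewise smooth and zero at the endpoints. Put*

$$X=\int\Big(u_0+\sum_ku_k\Big)d\theta,\qquad W=\frac12\int\Big[\frac{u_0^2}m+\sum_k\frac{\dot u_k^2+\nu_k^2u_k^2}{\gamma_k}\Big]d\tau.$$

*Then $\|e^X\|\le e^W$. If $B$ is an event on a subinterval where $u_0=0$ and $\ddot u_k=\nu_k^2u_k$, then $\|Be^X\|\le e^W\|B\|$.*

*Proof.* Write $\int u_k\,d\theta=\int[u_k\,dx_k+\dot u_k(x_k-\theta)d\tau]$ and complete the squares. In the variables $\theta$ and $x_k-\dot u_k/\gamma_k$, the factor $e^{X-W}$ only adds the position-independent drifts $u_0/m$ and $(\nu_k^2u_k-\ddot u_k)/\gamma_k$. These drifts have anti-Hermitian generators, and jumps of $\dot u_k$ act as translations. The evolution is therefore a product of contractions. On the subinterval the drifts vanish, and the corresponding factor is $\hat B$. ∎

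Suppose that $f$ has zero integral, is bounded by $C/r$, and is supported in an interval of length $2r$, where $1\le r\le M$. Share its primitive among the modes $\nu_k\le7/r$ in proportion to $\gamma_k$. By (3) this gives $W\le C$, so Lemma 1 yields

$$\big\|\,|(f,\theta)|>y\,\big\|\le2e^{-cy^2}.\tag{6}$$

Using $u_0$ instead gives the same bound for increments of $\theta$ over times at most one.

We also need to compare different fluxes. The energy $E_0$ is $2\pi$-periodic, and

$$E_0(0)\le E_0(\Omega)\le E_0(0)+E_L\Omega^2/2.$$

The first inequality holds because the partition function, expanded in $J'$, has nonnegative Fourier coefficients in $\Omega$. The second is variational.

On an interval $I$ of length $t$, the actions at fluxes $\Omega$ and $\Omega'$ differ by $\frac12tE_L[(S_I-\Omega)^2-(S_I-\Omega')^2]$. Compare flux $\pi$ with fluxes $0$ and $2\pi$ using Cauchy-Schwarz, and then with fluxes $\pi\pm y$. This gives

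$$\|B\|_{\pi}\le e^{\pi^2tE_L}\|B\|_0^{1/2},\qquad \big\|\,|S_I-\pi|\ge y\,\big\|_\pi\le2e^{-tE_L(y^2-\pi^2)/2}.\tag{7}$$

## III. Energy gaps of the current-flow doublet

From now on $\Omega=\pi$. Two adjacent intervals of length $\ell$ form a *good pair* with tolerance $\eta<1$ if both averages lie within $\eta$ of the same well. Let $p(\ell,\eta)$ be the weight of a bad pair.

**Proposition 1.** *For each $\eta>0$, $\sup_{M\ge\ell}p(\ell,\eta)\to0$ as $\ell\to\infty$.*

This is a form of the phase locking predicted by Schmid [8]. It is proved in the Appendices, and it gives no rate. We now extract the exact exponent from it.

### A. Scaling with the system size

**Proposition 2.** *For each $0<\sigma<K-1$ and $\eta>0$,*

$$p(\ell,\eta)\le C\ell^{-\sigma}\quad(1\le\ell\le M),\qquad p(\ell,\eta)\le C\ell M^{-1-\sigma}\quad(\ell\ge M).\tag{8}$$

*Proof.* We use a block recursion patterned on that of Ref. [17] for long-range percolation. Fix a small $\epsilon$. We claim that for $\eta\le\epsilon$, large integers $R$ and $1\le\ell\le M/R$,

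$$p(R\ell,\eta+R^{-\epsilon/2})\le R^{1-K+4K\epsilon}p(\ell,\eta)+4R^2p(\ell,\eta)^2+e^{-c\ln^2R}.\tag{9}$$

*Reduction to one phase slip.* Divide the large pair into $2R$ cells of length $\ell$. Put $y=\epsilon\ln R$ and $\rho=\lceil R^{1-\epsilon}\rceil$. By (6), we may assume that neighboring averages differ by at most $y$, at the price of the last term in (9). Two nonoverlapping bad pairs give the second term. If there is no bad pair, the large pair is good.

In the remaining case, consider the first bad pair. Every pair lying wholly on one side of it is good. Suppose that one side has fewer than $\rho$ cells, or that the two sides occupy the same well. Then all but $\rho+2$ cells are within $\eta$ of one well, and the others are within $Cy$ of it. The large pair is then good with tolerance $\eta+R^{-\epsilon/2}$.

We are left with at least $\rho$ cells on each side, in different wells. Center the bad pair at $\tau=0$, and suppose that the right well is the higher one.

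*Cost of the slip.* For $1/(\rho\ell)\le\nu_k\le1/\ell$, define an even function $g_k$ as follows. For $|\tau|\ge\ell$, it interpolates $(e^{-\nu_k|\tau|}-e^{-\nu_k\rho\ell})_+$ linearly between multiples of $\ell$. For $|\tau|\le\ell$, it equals $g_k(\ell)\cosh(\nu_k\tau)/\cosh(\nu_k\ell)$.

Take $u_k=\pi\gamma_kg_k/\nu_k$ for these modes, set the other $u$'s to zero, and let $u=\sum u_k$. We have

$$g_k(\ell)=1-O(\nu_k\ell+e^{-\nu_k\rho\ell}),\qquad \int(\dot g_k^2+\nu_k^2g_k^2)\le2\nu_k(1+C\nu_k\ell).$$

Hence (3) gives

$$u(\ell)=\frac K\pi\ln\rho+O(1),\qquad W\le K\ln\rho+C.$$

Now $X=-\int\dot u\,\theta$. On $[-\ell,\ell]$ the function $\dot u$ is odd and bounded by $C/\ell$. By (6), we may assume that this part of $X$ has modulus at most $y$. On each other cell $-\dot u$ is constant, nonnegative on the right and nonpositive on the left. Thus

$$X\ge(2\pi-2\eta)u(\ell)-y.$$

Lemma 1 applies with $B$ the bad pair. It bounds the weight of our event by $CR^\epsilon\rho^{-K(1-\epsilon)}p(\ell,\eta)$. Summing over the position and direction of the slip proves (9).

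*Iteration.* Take $\epsilon$ below the desired tolerance, with $\sigma<K-1-4K\epsilon$, and put $\delta=\sigma/(4+4\sigma)$. We show that

$$p(s\ell_*,\epsilon-s^{-\delta\epsilon/2})\le s^{-\sigma}\qquad\text{for }\sqrt{s_0}\le s\le M/\ell_*.$$

For $s>s_0$, with $s_0$ large, this follows from the same statement at $s/R$ by (9) with $R=\lceil s^\delta\rceil$. Indeed, each of the three terms is $o(s^{-\sigma})$, and the tolerance grows by at least $R^{-\epsilon/2}$. For $\sqrt{s_0}\le s\le s_0$ it follows from Proposition 1, once $\ell_*$ is large.

This proves the first bound in (8). The second follows by subdividing into cells of length between $M/2$ and $M$. ∎

Let $s_i$ be the sign of the average of $\vartheta$ over $[iM,(i+1)M]$. Its ground-state correlation satisfies

$$1-4p(M,\eta)\le\mathbb E[s_0s_2]=\langle v,e^{-M\bar h}v\rangle,$$

where $v$ is odd under $\Pi$ and $\|v\|\le1$. So there is an odd eigenstate with excitation energy at most $CM^{-1-\sigma}$. This proves the upper bound on $\Delta E_1$. Together with the lowest even mode, it also gives $\Delta E_2\le2\pi/M$.

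### B. The cost of reversing the current

For the lower bounds we use an energy-entropy argument in the spirit of Refs. [18,19]. Put $T=M\ln^2M$ and $\vartheta_I=S_I-\pi$.

**Lemma 2.** *Let $\mathbb Q$ be a probability measure on paths in $[-T,T]$ with $\mathbb Q(B)\le2\|B\|$ for all events $B$. Let $s$ be the sign of $\vartheta_{[-T,T]}$. Then $\mathbb E_{\mathbb Q}\vartheta(\tau)^2\le C$. Moreover, for each $\epsilon>0$ there is an $r$ such that, for large $M$,*

$$\mathbb E_{\mathbb Q}(\vartheta_I-s\pi)^2\le\epsilon^2\qquad\text{whenever }|I|\ge r.$$

*Proof.* By (7), $(|\vartheta_I|-\pi)_+$ has $L^4(\mathbb Q)$ norm at most $C\sqrt{M/|I|}$. By (8), $|\vartheta_{[-T,T]}|\ge\pi-\eta$ with probability $1-o(1)$, for every $\eta$.

Let $|I|>2T/3$. The two intervals complementary to $I$ contribute at most $\pi(2T-|I|)$ to $s\int\vartheta$, up to an error $O(\sqrt{MT})$ in $L^2$. Hence $\vartheta_I-s\pi\to0$ in $L^2$.

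A shorter interval with $|I|\ge1$ can be doubled repeatedly inside $[-T,T]$. This gives $I=I_0\subset\dots\subset I_n$ with $|I_n|>2T/3$. Let $B_j$ be the event that the halves of $I_{j+1}$ form a bad pair. Along a run of good pairs the well does not change, so

$$|\vartheta_I-\vartheta_{I_n}|\le2\eta+\sum_j1_{B_j}\big(|\vartheta_{I_{j+1}}-\vartheta_{I_j}|+2\eta\big).$$

The differences have bounded fourth moments by (6) and (7). By (8), the sum has $L^2$ norm at most $C|I|^{-\sigma/4}+o(1)$. This proves the second claim. Taking $|I|=1$ and using the bound on short increments proves the first. ∎

Next we integrate out the oscillators. Let $\xi_k^\pm$ be the values of $x_k-\pi$ at times $\pm T$, in units of the zero-point width. Absorb the oscillator vacua into the boundary wave functions. Apart from these wave functions, the path density relative to Wiener and Lebesgue measure is

$$\exp\Big[-\int V(\vartheta)+\frac12\iint\mathcal J(\tau-\tau')\vartheta(\tau)\vartheta(\tau')\Big]\prod_kN_k(\xi_k^--z_k^-,\xi_k^+-z_k^+).\tag{10}$$

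Here $V$ is even with $|V|\le C(1+\vartheta^2)$, and $N_k$ is the standard bivariate normal density with correlation $e^{-2T\nu_k}$. The remaining quantities are

$$\mathcal J(\tau)=\frac12\sum_k\gamma_k\nu_ke^{-\nu_k|\tau|},\qquad z_k^\pm=\sqrt{\frac{\gamma_k\nu_k}2}\int e^{-\nu_k(T\mp\tau)}\vartheta(\tau)\,d\tau.$$

For $|t_0|\le T/2$, the *reversal at $t_0$* is the involution

$$\xi^+\to-\xi^+,\qquad\vartheta(\tau)\to-\vartheta(\tau)+2\vartheta(t_0)(1+t_0-\tau)_+\quad(\tau>t_0).$$

Let $e^{-Y}$ be the factor by which it changes (10), including the change of Wiener measure.

**Lemma 3.** *Suppose that $\mathbb E\vartheta(\tau)^2\le C$, that $\mathbb E|\xi^\pm|^2\le M^C$, and that $\mathbb E\vartheta_I^2\le a^2$ for $|I|\ge r$. Then*

$$\mathbb E|Y|\le\frac{Ka^2}{\pi^2}\ln M+C_r.$$

*Proof.* The Wiener measure contributes $2m\vartheta(t_0)\vartheta(t_0+1)$ to $Y$. This has bounded absolute mean. So do the change of $\int V$ and the terms involving the interpolating function, since $\int\mathcal J\le J$.

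The change in $\sum_k\ln N_k$ is a quadratic form with coefficients $O(M^Ce^{-\nu_1T/2})$, which is negligible. What remains is

$$\sum_k\frac{\gamma_k}{\nu_k}\Theta_k^-\Theta_k^+,\qquad\Theta_k^\pm=\nu_k\int_0^{T\mp t_0}e^{-\nu_k\tau}\vartheta(t_0\pm\tau)\,d\tau.$$

Integrating by parts writes $\Theta_k^\pm$ as a positive combination of averages $\vartheta_I$, of total mass at most one. Intervals shorter than $r$ have mass at most $\nu_kr$. The $L^2$ norm of $\Theta_k^\pm$ is therefore at most $a+C\nu_kr$, and (3) finishes the proof. ∎

To connect this with the spectrum, let $G$ be a time-reversal symmetric event on $[-T,T]$. Let $\chi$ be a sign-changing eigenvector of $\hat G$ with eigenvalue $\lambda\ge1/2$. Denote its normalized positive and negative parts by $\chi_\pm$. Pairing the eigenvalue equation with each part, and using $\|G\|\le1$, gives

$$\langle\chi_\pm,\hat G\chi_\pm\rangle\ge\lambda,\qquad\langle\chi_+,\hat G\chi_-\rangle\le1-\lambda.\tag{11}$$

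Let $\mathbb Q_\pm$ be the normalized path measures representing $\langle\chi_\pm,\hat G\chi_\pm\rangle$. By (11), they satisfy the hypothesis of Lemma 2.

Also, $\chi_\pm\le2e^{-2T\bar h}\chi_\pm$ pointwise, so their endpoint densities are at most $4(e^{-2T\bar h}\chi_\pm)^2$. The vector $e^{-2T\bar h}\chi_\pm$ has energy at most $CM$. This gives the bound on $\xi^\pm$ needed in Lemma 3.

### C. Separation from the rest of the spectrum

Let $G_\pm$ be the event that $\vartheta_{[-T,0]}$ and $\vartheta_{[0,T]}$ both have sign $\pm$. With $p=p(T,\eta)\le M^{-c}$, we have

$$\|e^{-2T\bar h}-\hat G_+-\hat G_-\|\le p,\qquad\|\hat G_+\hat G_-\|\le p.\tag{12}$$

We first show that the second eigenvalue $\lambda$ of $\hat G_+$ satisfies $1-\lambda\ge M^{-o(1)}$. We may assume $\lambda\ge1/2$. The kernel of $\hat G_+$ is strictly positive, so the eigenvector changes sign.

Sample independent paths $\vartheta^1,\vartheta^2$ from $\mathbb Q_+,\mathbb Q_-$. Apply the reversal at $0$ to $(\vartheta^1-\vartheta^2)/\sqrt2$ and to the corresponding oscillator variables, keeping the sums fixed. This exchanges the two paths after time one.

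The Gaussian factors in (10) split into sum and difference variables, and the potential is symmetric under exchange. So the proof of Lemma 3 applies to the difference. Both paths have $s=1$, so Lemma 2 allows arbitrarily small $a$. Hence $\mathbb E|Y|=o(\ln M)$.

By Lemma 2, both transformed paths remain in $G_+$ with probability $1-o(1)$. For any event $F$, Jensen's inequality gives

$$\mathbb E[1_Fe^{-Y}]\ge\mathbb Q(F)\exp[-\mathbb E|Y|/\mathbb Q(F)].\tag{13}$$

The transformed paths contribute to $\langle\chi_+,\hat G_+\chi_-\rangle^2$, which is therefore at least $M^{-o(1)}$. The claim follows from (11).

Let $A_\pm$ be the positive part of $\hat G_\pm$ with its leading eigenvector removed. By inversion symmetry, $\|A_\pm\|=\max(\lambda,0)$. The two-by-two Gram operator of $A_+^{1/2}$ and $A_-^{1/2}$ gives

$$\|A_++A_-\|\le\max(\lambda,0)+\|A_+A_-\|^{1/2}.$$

By (12) and the min-max principle, the third eigenvalue of $e^{-2T\bar h}$ is at most

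$$\max(\lambda,0)+\sqrt p+p\le1-M^{-o(1)}.$$

Thus $\Delta E_2\ge M^{-1-o(1)}$. In particular, $\Psi_1$ is the odd state found in Section III A.

### D. Lower bound on the qubit gap

Take $G$ to be the sure event and $\chi=\Psi_1$. Then $\lambda=e^{-2T\Delta E_1}\to1$ and $\chi_-=\Pi\chi_+$. A reversal maps paths sampled from $\mathbb Q_+$ to paths contributing to $\langle\chi_+,e^{-2T\bar h}\chi_-\rangle$. Lemmas 2 and 3 give

$$\mathbb E|Y|\le(K+o(1))\ln M.$$

It remains to add up different reversal times without overcounting. Put $\ell=\ln M$ and let $t_0\in4\ell\mathbb Z\cap[0,T/5]$. For each $j\ge0$ with $2^j\ell\le T/20$, consider the cells of the grid $2^j\ell\mathbb Z$ contained in $[t_0-2^{j+3}\ell,t_0+2^{j+3}\ell]$. Let $F_{t_0}$ be the event that $\vartheta_I$ has the same sign on all these cells, for all $j$.

This event occurs if all adjacent cells at each level form good pairs. Summing (8) over the levels gives $\mathbb Q_+(F_{t_0})\to1$.

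After reversal, these cells have some sign $s(t_0)$ to the left of $t_0$, and the opposite sign to the right of $t_0+1$. Suppose that a path lies in the reversed events for both $t_0<t_1$. Choose $j$ with

$$(t_1-t_0)/8<2^j\ell\le(t_1-t_0)/4.$$

Some cell of this level lies in $[t_0+1,t_1]$ and belongs to both families. Hence $s(t_1)=-s(t_0)$. Three signs cannot be pairwise opposite, so a path lies in at most two reversed events.

Equations (11) and (13) now give

$$4T\Delta E_1\ge2\langle\chi_+,e^{-2T\bar h}\chi_-\rangle\ge\lambda\sum_{t_0}\mathbb E[1_{F_{t_0}}e^{-Y}]\ge c\,\frac T\ell\,M^{-K-o(1)}.$$

This completes the proof of (4).

## IV. Currents in the superposition

Put $t=M^{1+\sigma/2}$, so that $t\Delta E_1\to0$ and $t\Delta E_2\to\infty$. By (7) and (8),

$$\mathbb E[\vartheta_{[0,t]}\vartheta_{[2t,3t]}]\to\pi^2$$

in the ground state. In the spectral expansion of this correlator, $\Psi_1$ contributes $(1+o(1))|\langle\Psi_0,\vartheta\Psi_1\rangle|^2$. The higher states contribute at most $Ce^{-t\Delta E_2}$, by Lemma 2.

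Hence $|\langle\Psi_0,\vartheta\Psi_1\rangle|\to\pi$. The diagonal elements of $\vartheta$ vanish by parity. Multiplying by $E_L$ gives the last statement of the Theorem.

## V. Conclusions

We have determined the low-energy scaling of the AQUID phase model without treating the link as weak, strong or semiclassical.

*The energy gaps.* The splitting has exponent $K$ for every barrier, and the ratio $\Delta E_1/\Delta E_2$ has exponent $K-1$. The law cannot extend to $K<1$, because the even mode always gives $\Delta E_1\le2\pi/M$. We have not treated the marginal point $K=1$.

*The superposition.* In a long ring the barrier does not reduce the currents being superposed. A high barrier delays the appearance of an isolated doublet but does not prevent it.

*Scope.* The Theorem concerns Hamiltonian (1), which omits bulk phase slips. It is not a theorem about the Bose-Hubbard model. It does not determine the prefactor, and the convergence is not uniform in $J'$. It suggests that the barrier-dependent exponents of Ref. [3] describe a crossover. The usual scaling estimate [9] places that crossover at $M\sim J'^{-K/(K-1)}$, which is very large for high barriers and $K$ near one.

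## Appendix A: Correlation inequalities

We consider centered Gaussian measures of covariance $\mathcal C$, tilted by $\exp\sum_j\lambda_j\cos(f_j,\theta)$ with activities $\lambda_j\ge0$. The sum may be an integral. An additive constant uniform modulo $2\pi$ is included as a limit of large variance, with test functions of integer integral.

To *strengthen* a measure means to raise activities or to lower $\mathcal C$. With $\Phi(f)=\langle\cos(f,\theta)\rangle$, the following hold.

- **(A1)** $\Phi(f)\ge0$, and $\Phi(f)$ increases under strengthening. Also $\langle e^{(f,\theta)}\rangle\le e^{(f,\mathcal Cf)/2}$ [20,21].
- **(A2)** If some cosines are given phase shifts, the ratio of the shifted to the unshifted partition function decreases when the rest of the measure is strengthened [22].
- **(A3)** $\Phi(f+g)\Phi(f-g)\ge\Phi(f)^2\Phi(g)^2$, as in Ref. [23].

For completeness, write two copies of the field as $u-w$ and $u+w$. Since

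$$\cos(u-w)+\cos(u+w-y)=2\cos(u-y/2)\cos(w-y/2),$$

their joint weight is a positive-definite kernel in $(u,w)$. Pairing it with one or two factors $\sin(f,u)\sin(f,w)$ gives (A2) and the monotonicity in (A1). Cauchy-Schwarz for this kernel gives (A3). Gaussian factors are limits of cosine factors, which covers changes of $\mathcal C$. The other statements in (A1) follow by expanding in the activities.

At $\Omega=0$, the law of $\theta$ under $\mathbb P$ is a limit of such measures, with activity $J'$. Its quadratic action at frequency $\omega$ is the minimum of $\frac J2[\omega^2\sum\phi_j^2+\sum(\phi_{j+1}-\phi_j)^2]$ subject to $\phi_M=-\phi_1=\theta/2$. On each link,

$$\tfrac12\omega^2(a^2+b^2)+(b-a)^2\ge|\omega|(b|b|-a|a|).$$

The right side telescopes. For every $M$, the quadratic action is therefore at least

$$K\mathcal D(\theta)+\frac m4\int\dot\theta^2,\qquad\mathcal D(\theta)=\frac1{8\pi^2}\iint\frac{(\theta(\tau)-\theta(\tau'))^2}{(\tau-\tau')^2}\,d\tau\,d\tau'.\tag{14}$$

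The form $\mathcal D$ is invariant under rescaling of time.

## Appendix B: Pinning by an arbitrarily weak link

**Lemma 4.** *For $\kappa>1$ there are $\beta<1$, $r_0$ and $c>0$ with the following property. Let the quadratic action be at least $\kappa\mathcal D+\frac b2\int\dot\theta^2$, with $b\le1$. Let the activity be at least $b^{-\beta}$ on finitely many unit intervals separated by at least $r_0$. Then their averages $S_\alpha$ satisfy $\langle\cos S_\alpha\rangle\ge c$ and, for all $y_\alpha$,*

$$\Big\langle e^{-\sum_\alpha[1-\cos(S_\alpha-y_\alpha)]}\Big\rangle\le e^{-c\sum_\alpha(1-\cos y_\alpha)}.\tag{15}$$

*Proof. Decoupling.* Fix $\beta\in(1/\kappa,1)$ and put

$$\dot\Gamma_s(\tau)=2\beta(1-|\tau|/s)_+,\qquad\Gamma_r=\int_a^r\dot\Gamma_s\frac{ds}s.$$

The Fourier transform of $\Gamma_\infty$ is at least $2\pi\beta/[|\omega|(1+Ca|\omega|)]$. Take $a$ to be a small constant times $b$. Then $\mathcal C\le\Gamma_\infty/(\kappa\beta)$ on functions of zero integral.

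Suppose $f=g'$ with $g$ supported in our intervals. Then

$$(f,\dot\Gamma_sf)=\frac{2\beta}s\|g(\cdot+s)-g\|_2^2.$$

The squared norm equals $2\|g\|_2^2$ for $1\le s\le r_0$, and never exceeds $4\|g\|_2^2$. Hence

$$(f,\Gamma_\infty f)\le\frac{r_0+1}{r_0-1}(f,\Gamma_{r_0}f).$$

For large $r_0$ we get $\mathcal C\le(1-c)\Gamma_{r_0}$ on such $f$. It follows that $\mathcal C$ is dominated by $\Gamma_{r_0}$ plus an independent constant of large variance on each interval.

By (A1) and (A2), we may pass to independent intervals. On each of them $\theta=\zeta+\varphi$, where $\zeta$ has covariance $\Gamma_{r_0}$ and $\varphi$ is uniform. We also lower the activity $\lambda$ until $z=\lambda(a/r_0)^\beta$ is a small fixed number.

*One interval.* We use the Mayer flow of Brydges and Kennedy [24]. The cancellation in neutral clusters is the one exploited in Ref. [25].

For a set $A$ of charges $q_i=\pm1$ at positions $\tau_i$, let $u_r(A)$ be the connected part of $e^{-(q,\Gamma_rq)/2}$. It vanishes unless the points are linked by steps of length at most $r$. For $|A|=n\ge2$,

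$$u_r(A)=-\frac12\int_a^r\frac{ds}s\,e^{-(q,(\Gamma_r-\Gamma_s)q)/2}\sum_{A=A_1\sqcup A_2}(q_{A_1},\dot\Gamma_sq_{A_2})\,u_s(A_1)u_s(A_2).$$

Define

$$w_r(A)=\frac1r\int\Big|\sum_iq_i1_{[0,r]}(\tau-\tau_i)\Big|d\tau,\qquad b_n(r)=\frac{r(\lambda/2)^n}{n!}\sum_q\int|u_r|w_r\,d\tau_2\cdots d\tau_n.$$

The integral of $|(q_{A_1},\dot\Gamma_sq_{A_2})|$ over relative translations is at most $2\beta s\,w_s(A_1)w_s(A_2)$. For a cluster of diameter at most $ns$,

$$w_r\,e^{-(q,(\Gamma_r-\Gamma_s)q)/2}\le\min\{n,C_n(s/r)^\beta\}.$$

For a neutral cluster this follows from $w_r\le C_ns/r$. For a charged one it follows from $(q,\dot\Gamma_tq)\ge2\beta(1-n^3s/t)$. Therefore

$$b_n(r)\le\int_a^r\frac{ds}s\,\frac rs\min\{n,C_n(s/r)^\beta\}\sum_{j=1}^{n-1}b_j(s)b_{n-j}(s).$$

Since $b_1(r)=\lambda r(a/r)^\beta$, induction gives $b_n\le c_nb_1^n$, with $c_1=1$ and $c_n=C\sum_jc_jc_{n-j}$. Here $C$ is independent of $n$, because

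$$\sup_{n\ge2}\int_0^1t^{n(1-\beta)-2}\min\{n,C_nt^\beta\}\,dt<\infty.$$

Thus $c_n$ grows at most exponentially.

Only charged clusters depend on $\varphi$, and they have $w_r\ge1$. The partition function at fixed $\varphi$ therefore satisfies

$$\ln Z(\varphi)=\text{const}+z\cos\varphi+O(z^2),$$

uniformly in $a$. Hence $\langle\cos\varphi\rangle\ge c$. By (A1), $\langle\cos(S-\varphi)\rangle$ is at least its Gaussian value, which is bounded below. Then (A3) gives $\langle\cos S\rangle\ge c$.

Finally, $e^{\cos S}$ has positive Fourier coefficients, so

$$\frac{\langle e^{\cos(S-y)}\rangle}{\langle e^{\cos S}\rangle}\le1-c(1-\cos y).$$

Multiply over the intervals and apply (A2). Bounding each $\cos S_\alpha$ in the denominator by one gives (15). ∎

## Appendix C: Flatness at long times

**Lemma 5.** *Fix $\kappa_0>1$, $b,\lambda>0$ and a step function $f$ of zero integral. Let the quadratic action be at least $\kappa_0\mathcal D+\frac b{2L}\int\dot\theta^2$, and let the activity be at least $\lambda L$ on $[-L,L]$. Then $\langle(f,\theta)^2\rangle\to0$ as $L\to\infty$, uniformly over such measures.*

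*Proof.* Map the line to a circle by $\tau=-\cot(x/2)$, and write $\theta=\sum_n\theta_ne^{inx}$. Then $\mathcal D=\sum_{n>0}n|\theta_n|^2$. We construct a limit of weaker measures that obeys conformal Ward identities, and show that it is flat. The algebra is that of conformal boundary states [26].

*An algebraic preliminary.* Put $\alpha_n=n\theta_{-n}$ for $n>0$, and give $\alpha_n$ degree $n$. Define

$$L_n=-i\alpha_n-\sum_{j>0}j\alpha_{j+n}\partial_{\alpha_j}+\kappa\sum_{0<j<n}\alpha_j\alpha_{n-j}.$$

At $\kappa=0$, $L_{n_1}\cdots L_{n_k}1$ equals $(-i)^k\alpha_{n_1}\cdots\alpha_{n_k}$ plus terms with fewer factors. For $n_1\ge\dots\ge n_k$, these vectors thus form a basis of the polynomials. In each degree their determinant is a nonzero polynomial in $\kappa$. We fix a compact set $\mathcal K\subset(1,\kappa_0]$ of positive measure that avoids all the roots.

*Choice of a limit.* Let $\mu_{t,\kappa}$ have quadratic action $\kappa\mathcal D+\frac{tb}{2L}\int\dot\theta^2$, a uniform additive constant, and activity $t\lambda L$ on $[-tL,tL]$. We take $\kappa\in\mathcal K$ and $t=2^{-i}$, with $1\le i\le\ln\ln L$.

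Let $f_j$ be a dense sequence of trigonometric test functions of integer integral. Put

$$Z_1(t,\kappa)=\sum_j2^{-j}\Phi(f_j),\qquad Z_2(t,\kappa)=-\sum_{n>0}\mathrm{Cov}(\cos\theta_0,n|\theta_n|^2).$$

By (A1), $Z_1$ lies in $[0,1]$ and increases with $t$. Also by (A1), every term of $Z_2$ is nonnegative, and $Z_2\le\partial_\kappa\langle\cos\theta_0\rangle$ almost everywhere. Hence $\int_{\mathcal K}Z_2\,d\kappa\le1$. Averaging over $i$ and $\kappa$, we find for each $L$ parameters with

$$Z_1(2t,\kappa)-Z_1(t/2,\kappa)\to0,\qquad Z_2(t,\kappa)\le C.\tag{16}$$

The Gaussian bound in (A1) gives tightness and uniform integrability. Along a subsequence, $\kappa$ converges in $\mathcal K$ and $\mu_{t,\kappa}$ converges with all moments. Write $\mathbb E$ for the limit. Lemma 4, followed by (A3) applied to $S_{[0,1]}$ and $\theta_0-S_{[0,1]}$, gives $\mathbb E\cos\theta_0>0$.

*Ward identities.* Let $g$ be a smooth circle diffeomorphism close to the identity and fixing $x=0$. On the line, its derivative is uniformly close to one. Under $\theta\to\theta\circ g$, the kinetic coefficient and the activity therefore stay between those of $\mu_{t/2,\kappa}$ and $\mu_{2t,\kappa}$. By (A1) and (16), these changes do not affect the limit.

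The form $\mathcal D$ changes by

$$\mathcal R_g=-\frac1{4\pi^2}\iint\ln\left|\frac{e^{ig(x)}-e^{ig(y)}}{e^{ix}-e^{iy}}\right|d\theta(x)\,d\theta(y).$$

Its kernel is smooth and small, so $e^{-\kappa\mathcal R_g}$ is uniformly integrable by (A1). In the limit,

$$\mathbb E[F(\theta\circ g)]=\frac{\mathbb E[Fe^{-\kappa\mathcal R_g}]}{\mathbb E[e^{-\kappa\mathcal R_g}]}.\tag{17}$$

Translations and dilations of the line have $\mathcal R_g=0$. The limiting covariance is invariant under both and is bounded by the free one. It is thus a multiple of $1/|\omega|$. Equivalently, for some $\mu\ge0$,

$$\mathbb E[\theta_j\bar\theta_n]=\mu\,\delta_{jn}/|n|\qquad(j,n\ne0).$$

Now differentiate (17) along the real and imaginary parts of $-i(e^{inx}-1)\partial_x$. Let $D_n$ be the derivation with $D_n\theta_j=(j-n)\theta_{j-n}$. For $n\ge0$ we have $D_n\mathcal D=-\sum_{0<j<n}\alpha_j\alpha_{n-j}$, which has mean zero. Hence

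$$\mathbb E\Big[(D_n-D_0)F+\kappa F\sum_{0<j<n}\alpha_j\alpha_{n-j}\Big]=0.$$

Write $[\![F]\!]=\mathbb E[e^{i\theta_0}F]$. For polynomials $P(\alpha)$ and $Q(\bar\alpha)$, homogeneous of degrees $p$ and $q$, this reads

$$[\![(L_nP)Q]\!]=(q-p)[\![PQ]\!]-[\![P\,D_nQ]\!].\tag{18}$$

The polynomial $D_nQ$ has no constant term, and its degree in $\bar\alpha$ is less than $q$.

We claim that $[\![PQ]\!]=0$ whenever $p+q>0$. For $q=0$ this follows from (18) by induction on $p$, using the basis above. Time reversal exchanges $\alpha$ and $\bar\alpha$, which gives the case $p=0$. Induction on $q$, and on $p$ at fixed $q$, gives the rest.

In particular, $\mathbb E[\cos\theta_0\,|\theta_n|^2]=0$. Each of the infinitely many terms of $Z_2$ therefore tends to $\mu\,\mathbb E\cos\theta_0$. The bound (16) forces $\mu=0$.

By density and (A1), the variance of $(f,\theta)$ tends to zero along the subsequence, also for every stronger measure. Every sequence $L\to\infty$ has such a subsequence, so the lemma follows. ∎

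## Appendix D: Proof of Proposition 1

By (7), it suffices to work at $\Omega=0$. At level $j$, divide $[0,2\ell]$ into $2^j$ equal cells. Let $e_j$ be the sum of squared differences of neighboring averages, and put $\mathcal E=\sum_{j=1}^Ne_j$.

*Large values of $\mathcal E$.* For adjacent cells of length $r$,

$$(S_I-S_{I'})^2\le r^{-2}\int_I\int_{I'}(\theta(\tau)-\theta(\tau'))^2\,d\tau\,d\tau'.$$

Sum over the levels and over $n$ consecutive copies of $[0,2\ell]$. This gives $\sum_i\mathcal E_i\le C\mathcal D$, with $C$ independent of $N$ and $n$.

Choose $\epsilon_0>0$ with $K-C\epsilon_0>1$, and let $\mathbb E'$ be the expectation tilted by $e^{\epsilon_0\sum\mathcal E_i}$. By (14) and Lemma 5 with $L=2\ell$, we have $\mathbb E'\mathcal E_i\to0$ as $\ell\to\infty$, uniformly in $i$, $n$ and $M$. For large $\ell$, Jensen's inequality gives

$$\mathbb E\,e^{\epsilon_0\sum\mathcal E_i}\le e^{\epsilon_0\sum\mathbb E'\mathcal E_i}\le2^n.$$

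By (5), $\|\mathcal E>E\|\le2e^{-\epsilon_0E}$.

*Bounded values of $\mathcal E$.* Fix a small $\epsilon_1$ and an integer $d$, and take $N=(d+1)\lceil E/\epsilon_1\rceil$. If $\mathcal E\le E$, then $e_j+\dots+e_{j+d}\le\epsilon_1$ for some $j$.

If all averages at level $j$ were within $\eta$ of wells, these wells would coincide and the pair would be good. A bad pair therefore contains a cell $I$ on which the following event $O_I$ occurs:

- $S_I$ is farther than $\eta$ from every well;
- the averages over its $2^d$ subcells have mean square deviation at most $\epsilon_1$ from $S_I$.

To bound $\|O_I\|$, select every $r_1$-th subcell, where $r_1\ge r_0+1$ is a fixed power of two. Round $S_I$ modulo $2\pi$ to a point $y$ of a grid with spacing at most $\sqrt{\epsilon_1}$. If $\epsilon_1$ is a small multiple of $\eta^2$, then on $O_I$

$$\sum_\alpha[1-\cos(S_\alpha-y)]\le2\epsilon_12^d,\qquad1-\cos y\ge c\eta^2.$$

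In units of the subcell length $L$, the parameters in (14) are $b=m/(2L)$ and activity $J'L$. So Lemma 4 applies for large $\ell$. Use (15) on $n$ consecutive copies of $I$, sum over the grid points, and apply (5). This gives

$$\|O_I\|\le C_\eta\,e^{-c\eta^22^d}.$$

There are at most $2^{N+1}$ cells. For large $\ell$, uniformly in $M$, a bad pair thus has weight at most

$$2e^{-\epsilon_0E}+C_\eta\,2^{N+1}e^{-c\eta^22^d}.$$

Choose first $E$ and then $d$ large. Since $N$ grows only linearly in $d$, this bound is arbitrarily small. ∎
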